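\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\SU}{\mathrm{SU}_2}
\newcommand{\qi}{\mathbf i}
\newcommand{\qj}{\mathbf j}
\newcommand{\qk}{\mathbf k}

\title{Minimal annuli bounded by two great circles in $\Sp^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two disjoint great circles of $\Sp^3$ which are not Clifford parallel bound four embedded helicoids. We show that a minimal annulus bounded by two great circles is either a helicoid or moves in a one-parameter family with fixed boundary. For an open set of pairs of circles, each with a finite symmetry group, we obtain a closed one-parameter family of embedded minimal annuli which are not helicoids. Hence the uniqueness theorem of Hardt and Rosenberg for polar circles does not extend to arbitrary great circles, even as a finiteness statement. The deformation integrates the Shiffman Jacobi field, and is built from a polynomial Killing field of the sinh-Gordon equation which is real along the boundary.
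\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The simplest minimal annuli of $\Sp^3$ with geodesic boundary are swept out by great circles. They are pieces of the ruled surfaces of Lawson \cite{La}. For $a,b>0$, and in suitable orthonormal coordinates of $\R^4=\C^2$, they are given by
\begin{equation}\label{helicoid}
H(a,b):\quad (r,t)\mapsto(\cos r\,e^{iat},\ \sin r\,e^{ibt}),\qquad r\in\R/2\pi\Z,\quad t\in[0,1].
\end{equation}
We call them \emph{helicoids}. For $a=b$ they lie on a Clifford torus.

The position of two disjoint great circles $C_0,C_1$ is described by two angles $0<\theta_1\le\theta_2\le\pi/2$. Their cosines are the singular values of the orthogonal projection between the planes of the circles. The circles are \emph{Clifford parallel} if $\theta_1=\theta_2$, and \emph{polar} if both angles equal $\pi/2$. Parallel circles are invariant under a one-parameter group of isometries. Every other pair has a finite symmetry group.

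\begin{definition}
A minimal annulus bounded by $C_0$ and $C_1$ is a smooth minimal immersion of a compact annulus into $\Sp^3$ which maps the two boundary curves diffeomorphically onto $C_0$ and $C_1$. It is stable if its second variation of area with fixed boundary is non-negative.
\end{definition}

Shiffman \cite{Sh} proved that a minimal annulus of $\R^3$ bounded by two circles in parallel planes is foliated by circles. His tool is a Jacobi field which vanishes on the boundary. Hauswirth \cite{Ha} found the corresponding field in $\Sp^2\times\R$. In $\Sp^3$, Hardt and Rosenberg \cite{HR} proved that an orientable embedded minimal surface bounded by two polar circles is part of a Clifford torus. These results lead to the question whether every embedded minimal annulus bounded by two great circles is a helicoid, or at least whether there are only finitely many when the boundary has no continuous symmetry. To our knowledge this was open for all non-polar pairs. The answer to both questions is negative, and the helicoids are the only annuli which can be rigid.

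\medskip\noindent{\bf Main Theorem.}
{\it Let $C_0,C_1$ be disjoint great circles of $\Sp^3$.
\begin{enumerate}
\item A minimal annulus $X$ bounded by $C_0$ and $C_1$ is a helicoid, or it belongs to a smooth family $(X^t)_{t\in\R}$ of minimal annuli with the same boundary, conformal type and area, whose normal velocity at $X^0=X$ is not identically zero.
\item If the circles are not parallel, they bound either exactly four embedded minimal annuli, all of them helicoids, or uncountably many pairwise non-congruent ones. They bound exactly two stable minimal annuli.
\item There is a non-empty open set of non-parallel pairs each of which bounds a smooth closed one-parameter family of embedded minimal annuli. These annuli are not helicoids, and they have Morse index one and nullity one.
\item For every $\kappa\in(0,1)$ there is $s\in(0,\pi)$ such that the boundary of $H(s,\kappa s)$ is non-parallel and bounds uncountably many pairwise non-congruent embedded minimal annuli.
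\end{enumerate}}
\medskip

The continua of minimal surfaces with fixed boundary found by Morgan \cite{Mo} and by Gulliver and Hildebrandt \cite{GH} are orbits of a rotation group. The families above come instead from a higher flow of the sinh-Gordon hierarchy. In this respect they resemble Carberry's families of immersed minimal tori \cite{Ca}.

The idea of integrating the Shiffman field by an integrable hierarchy is due to Meeks, P\'erez and Ros \cite{MPR}, who used the KdV equation in $\R^3$. Hauswirth, Kilian and Schmidt \cite{HKS} integrate it in $\Sp^2\times\R$ by an isospectral action, defined through the Iwasawa decomposition as in \cite{BP}. We use this action, together with the finite type argument of Pinkall and Sterling \cite{PS}; for finite type results on annuli with boundary see also Kilian and Smith \cite{KS}. The classifications in \cite{MPR,HKS} end by showing that the Shiffman field vanishes. Here the flow preserves the boundary circles, and there are embedded annuli on which the field does not vanish.

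We do not determine the whole set of pairs which bound a continuum. In particular we do not prove that the first alternative in (2) occurs. Embeddedness of $X^t$ is asserted only when $X$ is embedded and $t$ is small, and for the families in (3).

\section{Proof of the Main Theorem}

We describe the content of the following sections and then assemble the proof.

\medskip\noindent{\bf Section \ref{s:sinh}.} A minimal annulus has a conformal parameter $z=x+iy$ in which the boundary curves are lines $y=\mathrm{const}$ and the fundamental forms are $e^{2\omega}|dz|^2$ and $2\,dx\,dy$. The function $\omega$ extends to a doubly periodic solution of the sinh-Gordon equation. Its derivative $\omega_y$ is the Shiffman field. It vanishes on the boundary, and it vanishes identically on stable annuli (Lemma \ref{stable}).

\medskip\noindent{\bf Section \ref{s:helicoids}.} If $\omega_y\equiv0$, the annulus is a helicoid (Lemma \ref{ruled}). A non-parallel pair has a finite symmetry group and bounds four embedded helicoids. It bounds two stable helicoids (Proposition \ref{four}).

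\medskip\noindent{\bf Sections \ref{s:killing} and \ref{s:flow}.} We construct a polynomial Killing field whose coefficients are real on the boundary. It generates a family of minimal annuli with fixed boundary and initial normal velocity $-2\omega_y$ (Theorem \ref{flow}).

\medskip\noindent{\bf Section \ref{s:existence}.} A circle of minimal annuli bifurcates from a Clifford annulus, whose boundary is parallel. When the boundary is perturbed its rotational symmetry is lost, but Theorem \ref{flow} forces the whole circle to survive (Theorem \ref{circle}). Bifurcation also occurs from the helicoids of every pitch (Proposition \ref{pitch}).

\medskip\noindent{\bf Proof of the Main Theorem.}
Part (1) follows from Lemma \ref{ruled} and Theorem \ref{flow}.

Let the circles be non-parallel, and let $X$ be embedded and not a helicoid. For small $t$ the annulus $X^t$ is embedded, and is the normal graph over $X$ of a function $v_t$ with $v_0=0$ and $\dot v_0=-2\omega_y$. At a point where $\omega_y\ne0$ the value of $v_t$ is strictly monotone in $t$, so these annuli are pairwise distinct for small $t$. A congruence between two of them preserves $C_0\cup C_1$, and there are only finitely many such isometries. Hence they represent uncountably many congruence classes. Together with Lemma \ref{stable}, Lemma \ref{ruled} and Proposition \ref{four}, this proves (2).

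Part (3) is Theorem \ref{circle}. Part (4) follows from Proposition \ref{pitch} and (2). \qed

\section{Minimal annuli and the sinh-Gordon equation}\label{s:sinh}

\noindent{\bf Conformal parametrization.} We write $\Delta=\partial_x^2+\partial_y^2$.

\begin{lemma}\label{param}
A minimal annulus bounded by two great circles has a conformal parametrization $X:\R/L\Z\times[0,h]\to\Sp^3$ and a unit normal $N$ with fundamental forms
\begin{equation}\label{forms}
\mathrm I=e^{2\omega}|dz|^2,\qquad \mathrm{II}=2\,dx\,dy .
\end{equation}
The function $\omega$ extends to a smooth solution on $\C$ of
\begin{equation}\label{sinh}
\Delta\omega+e^{2\omega}-e^{-2\omega}=0,\qquad \omega(\bar z)=\omega(z+L)=\omega(z+2ih)=\omega(z).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize the annulus conformally by a flat cylinder. The function $\mathrm{II}_{xx}-i\,\mathrm{II}_{xy}$ is holomorphic. Its real part vanishes on both boundary curves, since they are geodesics of $\Sp^3$. Hence it is an imaginary constant. If the constant were zero, the annulus would have curvature $1$ and geodesic boundary, which contradicts the Gauss--Bonnet theorem. After scaling $z$ and choosing the sign of $N$ we obtain \eqref{forms}.

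The Gauss equation $-e^{-2\omega}\Delta\omega=1-e^{-4\omega}$ is the differential equation in \eqref{sinh}. The lines $y=\mathrm{const}$ have geodesic curvature $-e^{-\omega}\omega_y$, so $\omega_y=0$ for $y=0$ and $y=h$. Repeated even reflection gives a $C^2$ solution on $\C$ with the stated symmetries. It is smooth by elliptic regularity.
\end{proof}

\noindent{\bf The Shiffman field.} The Jacobi operator of the annulus is $e^{-2\omega}\mathcal L$, where
\[
\mathcal L=\Delta+2e^{2\omega}+2e^{-2\omega}.
\]
Differentiating \eqref{sinh} gives $\mathcal L\omega_y=0$. Thus $\omega_y$ is a Jacobi field with zero boundary values.

\begin{lemma}\label{stable}
On a stable annulus $\omega_y\equiv0$.
\end{lemma}

\begin{proof}
Otherwise $\omega_y$ is a first Dirichlet eigenfunction and has a sign. But $\iint e^\omega\omega_y\,dx\,dy$ is the difference of the lengths of the two boundary curves, which is $2\pi-2\pi=0$.
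\end{proof}

\noindent{\bf The extended frame.} We identify $\Sp^3$ with $\SU$ and use the orthonormal basis
\[
\qi=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\qj=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
\qk=\begin{pmatrix}i&0\\0&-i\end{pmatrix}
\]
of $\mathfrak{su}_2$. For $\lambda\in\C^*$ put $\alpha_\lambda=U\,dz+V\,d\bar z$ with
\[
U=\frac12\begin{pmatrix}\omega_z&\lambda^{-1}e^{\omega}\\-e^{-\omega}&-\omega_z\end{pmatrix},\qquad
V=\frac12\begin{pmatrix}-\omega_{\bar z}&e^{-\omega}\\-\lambda e^{\omega}&\omega_{\bar z}\end{pmatrix}.
\]
The condition $V_z-U_{\bar z}+[U,V]=0$ is the sinh-Gordon equation. So there is a unique $F_\lambda:\C\to\mathrm{SL}_2(\C)$ with $dF_\lambda=F_\lambda\alpha_\lambda$ and $F_\lambda(0)=\mathrm{Id}$. It takes values in $\SU$ for $|\lambda|=1$.

\begin{lemma}\label{sym}
After an isometry of $\Sp^3$ we have $X=F_1F_{-1}^{-1}$ and $N=F_1\qk F_{-1}^{-1}$. Moreover:
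\begin{enumerate}
\item $F_1(z+L)=\varepsilon F_1(z)$ and $F_{-1}(z+L)=\varepsilon F_{-1}(z)$, with the same sign $\varepsilon=\pm1$.
\item If $z$ lies on one of the lines $y=0$, $y=h$, the corresponding boundary circle is $F_1(z)\,\mathrm{SO}_2\,F_{-1}(z)^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A direct computation gives
\begin{align*}
d(F_1F_{-1}^{-1})&=e^{\omega}F_1(\qi\,dx+\qj\,dy)F_{-1}^{-1},\\
d(F_1\qk F_{-1}^{-1})&=-e^{-\omega}F_1(\qj\,dx+\qi\,dy)F_{-1}^{-1}.
\end{align*}
So $F_1F_{-1}^{-1}$ has the fundamental forms \eqref{forms}, and Bonnet's theorem gives the first claim.

Since $\alpha_\lambda$ is periodic, $F_{\pm1}(z+L)=M_\pm F_{\pm1}(z)$ with $M_\pm\in\SU$. The isometry $p\mapsto M_+pM_-^{-1}$ fixes every point of the annulus, and these points span $\R^4$. Hence it is the identity, which proves (1).

On the boundary lines $\alpha_{\pm1}(\partial_x)=\frac12(e^{-\omega}\pm e^{\omega})\,\qi$. There $F_{\pm1}$ moves in a left coset of $\exp(\R\qi)=\mathrm{SO}_2$, which proves (2).
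\end{proof}

\section{Helicoids}\label{s:helicoids}

\begin{lemma}\label{ruled}
If $\omega_y\equiv0$, then the annulus is a helicoid.
\end{lemma}

\begin{proof}
Translations in $y$ preserve the forms \eqref{forms}. By Bonnet's theorem $X(x,y)=e^{yK}X(x,0)$ for some $K\in\mathfrak{so}_4$. Let $P$ be the plane of the circle $X(\cdot,0)$. Along this circle $KX=X_y$ is non-zero and orthogonal to $X$ and $X_x$. So $K$ maps $P$ isomorphically onto $P^\perp$. Being skew-symmetric, it then maps $P^\perp$ to $P$.

Take orthonormal bases $e_1,e_3$ of $P$ and $e_2,e_4$ of $P^\perp$ with $hKe_1=ae_2$ and $hKe_3=be_4$, where $a,b>0$. In these coordinates, and with $t=y/h$, the annulus is \eqref{helicoid}.
\end{proof}

\begin{proposition}\label{four}
The helicoid $H(a,b)$ is embedded if and only if $a,b<\pi$. It is stable if and only if $a+b\le\pi$. A non-parallel pair has a finite symmetry group, and bounds exactly four embedded helicoids and exactly two stable ones.
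\end{proposition}

\begin{proof}
If $a\ge\pi$, then $(r,t)=(0,0)$ and $(\pi,\pi/a)$ have the same image. The case $b\ge\pi$ is similar. If $a,b<\pi$, the argument modulo $\pi$ of a non-zero coordinate determines $t$, and then $r$ is determined as well.

The unit normal of \eqref{helicoid} is $W^{-1}(ib\sin r\,e^{iat},-ia\cos r\,e^{ibt})$, where $W^2=a^2\cos^2r+b^2\sin^2r$. Its product with the Killing field $(z_1,z_2)\mapsto(-\bar z_2,\bar z_1)$ is the Jacobi field
\[
W^{-1}(a\cos^2r+b\sin^2r)\,\sin\big((a+b)t\big).
\]
So the first Dirichlet eigenvalue vanishes on the piece $0\le t\le\pi/(a+b)$. The stability criterion follows from domain monotonicity.

Now let $\theta_1<\theta_2$. Each of the two planes contains two well-defined principal lines, given by the singular value decomposition of the projection. These four lines span $\R^4$ and are permuted by every symmetry of the pair. Hence the symmetry group is finite.

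For $H(a,b)$ the principal lines are spanned by $(1,0)$, $(0,1)$ and $(e^{ia},0)$, $(0,e^{ib})$. So the two complex coordinate planes are determined by the boundary. In each of them one line can be turned onto the other through an angle in $(0,\pi)$ in exactly two ways. This gives four embedded helicoids, with $a\in\{\theta_1,\pi-\theta_1\}$ and $b\in\{\theta_2,\pi-\theta_2\}$. Stable helicoids are embedded, and among these four $a+b\le\pi$ holds exactly when $a=\theta_1$.
\end{proof}

\section{Polynomial Killing fields}\label{s:killing}

\noindent{\bf The Lax equation.} For a series
\[
\zeta=\sum_{j\ge-1}\zeta_j\lambda^j,\qquad \zeta_j=\begin{pmatrix}u_j&\beta_j\\ \gamma_j&-u_j\end{pmatrix},
\]
the equation $d\zeta=[\zeta,\alpha_\lambda]$ is the system
\begin{equation}\label{lax}
\begin{aligned}
(u_j)_z&=-\tfrac12e^{-\omega}\beta_j-\tfrac12e^{\omega}\gamma_{j+1},\quad &(u_j)_{\bar z}&=-\tfrac12e^{\omega}\beta_{j-1}-\tfrac12e^{-\omega}\gamma_j,\\
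(e^{\omega}\beta_j)_z&=e^{2\omega}u_{j+1},&(e^{-\omega}\beta_j)_{\bar z}&=e^{-2\omega}u_j,\\
(e^{-\omega}\gamma_j)_z&=e^{-2\omega}u_j,&(e^{\omega}\gamma_j)_{\bar z}&=e^{2\omega}u_{j-1}.
\end{aligned}
\end{equation}
We call a solution \emph{normalized} if $u_{-1}=\gamma_{-1}=0$ and $\beta_{-1}=\frac12e^\omega$. The second line of \eqref{lax} then gives $u_0=\omega_z$. Applying $\partial_{\bar z}$ to the first equation shows that $\mathcal Lu_j=0$ for all $j$.

We use the following result of Pinkall and Sterling \cite[Proposition 3.1]{PS}. Its matrix form is in \cite[Section 5]{HKS}, up to a scaling of $z$ and conjugation by a constant matrix.

\begin{theorem}\label{formal}
For every solution $\omega$ of the sinh-Gordon equation, \eqref{lax} has a normalized formal solution whose entries are polynomials in $e^{\pm\omega}$ and the derivatives of $\omega$.
\end{theorem}

\begin{proposition}\label{killing}
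For $\omega$ as in \eqref{sinh} there is a normalized solution $\zeta$ which is a Laurent polynomial in $\lambda$ and has the periods $L$ and $2ih$. It can be chosen so that its coefficients $\zeta_j$ are real matrices on the lines $y=0$ and $y=h$.
\end{proposition}

\begin{proof}
The formal solution is doubly periodic, so its entries $u_j$ lie in the kernel of $\mathcal L$ on a torus. This kernel has finite dimension. Hence
\[
u_n+c_1u_{n-1}+\dots+c_nu_0=0
\]
for some $n\ge0$ and constants $c_j$. Multiplication by $1+c_1\lambda+\dots+c_n\lambda^n$ gives a normalized periodic solution with $u_n=0$. Replace $u_j,\beta_j$ for $j\ge n$ and $\gamma_j$ for $j>n$ by zero. Each equation of \eqref{lax} is either unchanged or becomes $0=0$. We obtain a polynomial solution $\zeta$.

Since $\omega(\bar z)=\omega(z)$, we have $U(\bar z,\bar\lambda)=\overline{U(z,\lambda)}$, and the same holds for $V$. Here the bar denotes entrywise conjugation. Therefore $\overline{\zeta(\bar z,\bar\lambda)}$ is also a normalized periodic solution. Replace $\zeta$ by the mean of the two, so that $\zeta_j(\bar z)=\overline{\zeta_j(z)}$. On the boundary lines $\bar z=z$ or $\bar z=z-2ih$. Hence $\zeta_j$ is real there.
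\end{proof}

\section{Isospectral deformation with fixed boundary}\label{s:flow}

\noindent{\bf Iwasawa decomposition.} Every smooth loop $g:\Sp^1\to\mathrm{SL}_2(\C)$ factors uniquely as $g=GB$, where $G$ is a loop in $\SU$, and $B$ extends holomorphically to the unit disc with $B(0)$ upper triangular with positive diagonal. The factors depend smoothly on $g$ \cite[Theorem 8.1.1]{PrS}.

The involution $g(\lambda)\mapsto\overline{g(\bar\lambda)}$ preserves both factor groups. By uniqueness, if it fixes $g$, then it fixes $G$. In that case $G(\pm1)$ is both real and unitary, so
\begin{equation}\label{so2}
G(1),\ G(-1)\in\mathrm{SO}_2 .
\end{equation}

\begin{theorem}\label{flow}
Let $X$ be a minimal annulus bounded by great circles $C_0,C_1$, parametrized as in Lemma \ref{param}. There is a smooth family $X^t:\R/L\Z\times[0,h]\to\Sp^3$, $t\in\R$, of conformally parametrized minimal annuli bounded by $C_0$ and $C_1$, all of the same area, with
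\[
X^0=X,\qquad \big\langle\partial_tX^t|_{t=0},N\big\rangle=-2\omega_y .
\]
\end{theorem}

\begin{proof}
Take $\zeta$ from Proposition \ref{killing} and put $\eta=\lambda^{-1}\zeta$. The Lax equation gives $\eta(z)=F(z)^{-1}\eta(0)F(z)$. Factor
\[
\exp\big(t\eta(z)\big)=G(z,t)\,B(z,t),
\]
and define $F^t=FG$ and $X^t=F^t_1(F^t_{-1})^{-1}$. At $t=0$ we have $G=\mathrm{Id}$, so $X^0=X$.

\smallskip\noindent{\it Minimality.} From $F^tB=\exp(t\eta(0))F$ we obtain
\[
\alpha^t:=(F^t)^{-1}dF^t=B\alpha B^{-1}-dB\,B^{-1}.
\]
The right side is meromorphic in the disc, with only a simple pole at $\lambda=0$. If $\rho>0$ is the upper left entry of $B|_{\lambda=0}$, the residue is
\[
\Phi=\tfrac12\rho^2e^{\omega}\begin{pmatrix}0&1\\0&0\end{pmatrix}dz .
\]
The left side takes values in $\mathfrak{su}_2$ on the unit circle. Hence $\alpha^t=\lambda^{-1}\Phi+\alpha_0-\lambda\Phi^*$, where $\alpha_0$ does not depend on $\lambda$ and $\Phi^*$ is the conjugate transpose. With $\Psi=\Phi-\Phi^*$ we get
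\[
(X^t)^{-1}dX^t=2F^t_{-1}\Psi\,(F^t_{-1})^{-1},\qquad 2\Psi=\rho^2e^\omega(\qi\,dx+\qj\,dy).
\]
So $X^t$ is a conformal immersion.

The coefficients of $\lambda^{\mp1}$ in the Maurer--Cartan equation of $\alpha^t$ say that $\Phi$ and $\Phi^*$ are closed for the connection $d+\alpha_0$. They have types $(1,0)$ and $(0,1)$, so ${*\Psi}$ is closed for this connection too. Since $[\Psi\wedge*\Psi]=0$ and $\alpha^t_{-1}=\alpha_0-\Psi$, we conclude that
\[
d*\big((X^t)^{-1}dX^t\big)=2F^t_{-1}\big(d{*\Psi}+[\alpha^t_{-1}\wedge*\Psi]\big)(F^t_{-1})^{-1}=0 .
\]
Thus $X^t$ is harmonic, and therefore minimal.

\smallskip\noindent{\it Period and boundary.} The loop $G$ depends on $z$ only through $\eta(z)$, so it has period $L$. By Lemma \ref{sym}(1), so does
\begin{equation}\label{Xt}
X^t=F_1\,G_1G_{-1}^{-1}\,F_{-1}^{-1}.
\end{equation}
On the boundary lines the coefficients of $\eta$ are real, and \eqref{so2} gives $G_1G_{-1}^{-1}\in\mathrm{SO}_2$. By Lemma \ref{sym}(2), $X^t$ maps each boundary curve into the same great circle as $X$. These maps are immersions homotopic to diffeomorphisms, so they are diffeomorphisms. The velocity $\partial_tX^t$ is tangent to the boundary circles, and the first variation formula shows that the area is constant.

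\smallskip\noindent{\it Normal velocity.} At $t=0$ we have $\eta=\dot G+\dot B$. The principal part of $\eta$ is $\lambda^{-2}\zeta_{-1}+\lambda^{-1}\zeta_0$. Therefore
\[
\dot G=\lambda^{-2}\zeta_{-1}+\lambda^{-1}\zeta_0+c-\lambda\zeta_0^*-\lambda^2\zeta_{-1}^*
\]
with $c$ independent of $\lambda$. By \eqref{Xt},
\[
\partial_tX^t|_{t=0}=F_1(\dot G_1-\dot G_{-1})F_{-1}^{-1}=2F_1(\zeta_0-\zeta_0^*)F_{-1}^{-1}.
\]
Since $u_0=\omega_z$, the diagonal part of $\zeta_0-\zeta_0^*$ is $-\omega_y\qk$. As $N=F_1\qk F_{-1}^{-1}$, the normal velocity is $-2\omega_y$.
\end{proof}

\section{Embedded annuli which are not helicoids}\label{s:existence}

\noindent{\bf Graphs over a Clifford annulus.} For $k>1$ the map
\[
(x,y,u)\mapsto\big(\cos(\tfrac\pi4+u)\,e^{i(y+x)},\ \sin(\tfrac\pi4+u)\,e^{i(y-x)}\big)
\]
embeds $\R/2\pi\Z\times[0,\pi/k]\times(-\frac\pi4,\frac\pi4)$ into $\Sp^3$. The induced metric is
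\[
dx^2+dy^2+du^2-2\sin2u\,dx\,dy .
\]
The graph of a function $u(x,y)$ with zero boundary values is an embedded annulus, bounded by two parallel great circles.

Let $\langle\cdot\rangle$ denote the mean value over $\R/2\pi\Z\times[0,\pi/k]$, and put $q(u)=u_x^2+u_y^2-4u^2$. Up to a constant factor the area of the graph is
\begin{equation}\label{area}
\begin{aligned}
\mathcal A_k(u)&=\Big\langle\sqrt{\cos^22u+u_x^2+u_y^2+2u_xu_y\sin2u}\,\Big\rangle\\
&=1+\Big\langle\tfrac12q(u)+2uu_xu_y+\tfrac83u^4-\tfrac18q(u)^2\Big\rangle+O(\|u\|_{C^1}^5).
\end{aligned}
\end{equation}
After rescaling $y$, this is a smooth family of functionals on a fixed space $C^{2,1/2}_0$. Its Euler--Lagrange operator is a smooth map into $C^{0,1/2}$.

\begin{proposition}\label{clifford}
For $k<\sqrt3$ close to $\sqrt3$ there is a minimal graph $u$ of Morse index one, whose Jacobi fields with zero boundary values are the multiples of the one given by $u_x\not\equiv0$. The graph is not invariant under the antipodal map of $\Sp^3$.
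\end{proposition}

\begin{proof}
The Hessian $-\Delta-4$ at $u=0$ has the eigenfunctions $e^{ilx}\sin nky$, with eigenvalues $l^2+k^2n^2-4$. For $k=\sqrt3$ exactly one eigenvalue is negative, and the kernel is spanned by $\cos x\sin ky$ and $\sin x\sin ky$.

For $k$ near $\sqrt3$ write $u=\epsilon\cos(x-\theta)\sin ky+v$, with $v$ orthogonal to these two functions. By the implicit function theorem we solve the component of the Euler--Lagrange equation orthogonal to them, and obtain $v=O(\epsilon^2)$. The small minimal graphs correspond to the critical points of the reduced area. By invariance under translations in $x$, this is a function of $\epsilon^2$ and $k$:
\[
f=1+\tfrac18(k^2-3)\,\epsilon^2+c(k)\,\epsilon^4+O(\epsilon^6).
\]

We compute $c(\sqrt3)$. Let $\phi=\cos x\sin ky$ with $k=\sqrt3$. The gradient of the cubic term of \eqref{area} at $\phi$ is
\[
g=-2\phi_x\phi_y-4\phi\phi_{xy}=\tfrac{3k}2\sin2x\sin2ky .
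\]
It is an eigenfunction of $-\Delta-4$ with eigenvalue $12$. So $v=-\epsilon^2g/12+O(\epsilon^3)$, and $v$ contributes $-\langle g^2\rangle/24$ to $c(\sqrt3)$. Moreover
\[
q(\phi)=\tfrac12\big(-\cos2x+3\cos2ky+4\cos2x\cos2ky\big).
\]
The mean values are $\langle\phi^4\rangle=\frac9{64}$, $\langle q(\phi)^2\rangle=\frac94$ and $\langle g^2\rangle=\frac{27}{16}$. Hence
\[
c(\sqrt3)=\frac38-\frac9{32}-\frac9{128}=\frac3{128}>0 .
\]

For $k$ slightly less than $\sqrt3$ there is therefore a circle of critical points, with
\[
\epsilon^2=\tfrac83(3-k^2)+O\big((3-k^2)^2\big),\qquad f_{\epsilon\epsilon}>0 .
\]
The Hessian of $\mathcal A_k$ there is the sum of the reduced Hessian and a non-degenerate form of index one. This gives the index and the nullity. The antipodal map is $x\mapsto x+\pi$, and it does not preserve $u$ because $\epsilon\ne0$.
\end{proof}

\noindent{\bf Persistence of the circle.} Fix such $k$ and $u$. Let $\tau_0$ be the pair of boundary circles, and put $u^\theta(x,y)=u(x-\theta,y)$.

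\begin{theorem}\label{circle}
Every pair $\tau$ of great circles close to $\tau_0$ bounds a smooth closed one-parameter family of embedded minimal annuli of index one and nullity one, none of which is a helicoid. In particular this holds for a non-empty open set of non-parallel pairs.
\end{theorem}

\begin{proof}
Choose diffeomorphisms of $\Sp^3$ which depend smoothly on $\tau$, carry $\tau_0$ to $\tau$, and reduce to the identity at $\tau_0$. Pulling back the round metric gives an area functional $\mathcal A_\tau$ on graphs with zero boundary values.

Every function near the circle $\{u^\theta\}$ is uniquely of the form $u^\theta+w$, with $w$ small and $L^2$-orthogonal to $\partial_\theta u^\theta$. By Proposition \ref{clifford} and the implicit function theorem, there is a unique small $w=w(\theta,\tau)$ for which the Euler--Lagrange operator of $\mathcal A_\tau$ at $u^\theta+w$ is a multiple of $\partial_\theta u^\theta$. These functions form a smooth circle $\Gamma_\tau$. It contains all minimal graphs in a fixed neighbourhood of $\{u^\theta\}$.

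For $\tau$ near $\tau_0$ the tangent of $\Gamma_\tau$ is not orthogonal to $\partial_\theta u^\theta$. So the set $Z\subset\Gamma_\tau$ of minimal graphs is the critical set of $\mathcal A_\tau|_{\Gamma_\tau}$. It is closed and non-empty.

We show that $Z$ is open. Its elements are smooth up to the boundary by Schauder theory. Helicoids are invariant under the antipodal map, whereas the annuli near $\{u^\theta\}$ are not. By Lemma \ref{ruled}, every element of $Z$ therefore has $\omega_y\not\equiv0$. Theorem \ref{flow} gives a smooth curve of minimal annuli through it, with boundary $\tau$ and non-zero normal velocity. For small $t$ these annuli are graphs, so they lie on $\Gamma_\tau$. They cover a neighbourhood of the given element.

Hence $Z=\Gamma_\tau$. At $\tau_0$ the Jacobi operator has one negative eigenvalue and a simple zero eigenvalue. For nearby $\tau$ only the latter could change sign, and it remains zero because the tangent of $\Gamma_\tau$ gives a Jacobi field. Finally, the non-parallel pairs are open and dense.
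\end{proof}

\noindent{\bf Helicoids of arbitrary pitch.} We use the following standard fact \cite[Section II.7]{Ki}. Let $f_s$ be a smooth family of functions on $\R^m$ with $df_s(0)=0$. Suppose that $0$ is non-degenerate for $s\ne s_*$, and that its Morse index changes at $s_*$. Then there are $s_n\to s_*$ and non-zero critical points of $f_{s_n}$ which converge to $0$.

\begin{proposition}\label{pitch}
For every $\kappa\in(0,1)$ there is $s\in(0,\pi)$ such that the boundary of $H(s,\kappa s)$ is non-parallel and bounds an embedded minimal annulus which is not a helicoid.
\end{proposition}

\begin{proof}
The annuli $H(s,\kappa s)$ are increasing pieces of one complete immersed surface. So their Dirichlet Jacobi eigenvalues decrease strictly with $s$. The Jacobi operator commutes with $r\mapsto r+\pi$, and its first eigenfunction is even under this map. By Proposition \ref{four}, the least eigenvalue on odd functions is positive for $s(1+\kappa)\le\pi$.

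For $s=\pi$ the coordinate function $\cos r\sin\pi t$ is odd, vanishes on the boundary, and is an eigenfunction of the Laplace--Beltrami operator with eigenvalue $2$. Its second variation is $-\int|\mathrm{II}|^2\cos^2r\sin^2\pi t<0$. Hence the least odd eigenvalue vanishes at some $s_*$ with $\pi/(1+\kappa)<s_*<\pi$. For $s\ne s_*$ near $s_*$ the helicoid is non-degenerate, and its index jumps at $s_*$.

Reduce the area of normal graphs with zero boundary values to the kernel at $s_*$, as in Proposition \ref{clifford}. The quoted fact gives non-zero minimal graphs over $H(s_n,\kappa s_n)$ which converge to $H(s_*,\kappa s_*)$. They are embedded for large $n$.

The numbers $a=s_*$ and $b=\kappa s_*$ lie in $(0,\pi)$ and satisfy $a\ne b$ and $a+b>\pi$. So $|\cos a|\ne|\cos b|$, and the boundary is non-parallel for $s$ near $s_*$. By Proposition \ref{four} it bounds only three other embedded helicoids, and these stay at a positive $C^1$ distance from $H(s,\kappa s)$. Hence the graphs are not helicoids for large $n$.
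\end{proof}

\end{document}
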